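\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Boundedness in chemotaxis-haptotaxis models\\ with arbitrarily weak logistic damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Neumann problem for
\[
\left\{
\begin{array}{l}
u_t=\nabla\cdot(D(u)\nabla u)-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w),\\
v_t=\Delta v-v+u,\\
w_t=-vw
\end{array}
\right.\qquad(\star)
\]
in a smooth bounded domain $\Om\subset\R^N$, with arbitrary $\chi,\xi,\mu>0$. For $N=3,4$ we prove that $(\star)$ has global bounded classical solutions whenever $D(s)\to\infty$ as $s\to\infty$, however slowly. In particular, $D(s)\ge\delta s^{m-1}$ is sufficient for every $m>1$. For $N\ge5$ it is sufficient that $m\ge 2-\frac4N$. The best condition previously known for all $\mu>0$ was $m>\frac{2N}{N+2}$, even for $w\equiv0$. The proof rests on a new a priori estimate. For $D\equiv1$ and $N=3,4$, it bounds every solution in scale-invariant Morrey norms throughout its time of existence.
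\end{abstract}

\section{Introduction}

Cells that follow the gradient of a signal which they produce themselves tend to aggregate. In the model of Keller and Segel \cite{KS} this can lead to blow-up in finite time \cite{W13}. The same mechanism is part of the model of Chaplain and Lolas \cite{CL} for tumor invasion. There, cancer cells of density $u$ secrete an enzyme of concentration $v$, which degrades the surrounding tissue of density $w$. The cells move up the gradients of $v$ (chemotaxis) and of $w$ (haptotaxis), and they are subject to logistic kinetics. If tissue remodeling is neglected and the motility of the cells may depend on their density, as in \cite{TW11}, one arrives at
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
u_t=\nabla\cdot(D(u)\nabla u)-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w), & x\in\Om,\ t>0,\\[3pt]
v_t=\Delta v-v+u, & x\in\Om,\ t>0,\\[3pt]
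w_t=-vw, & x\in\Om,\ t>0,\\[3pt]
\partial_\nu u=\partial_\nu v=\partial_\nu w=0, & x\in\partial\Om,\ t>0,\\[3pt]
(u,v,w)(x,0)=(u_0,v_0,w_0)(x), & x\in\Om.
\end{array}
\right.
\end{equation}
The choice $w_0\equiv0$ gives the Keller--Segel system with logistic source.

Consider first $D\equiv1$. If $N=2$, solutions are bounded for every $\mu>0$ \cite{Tao}. For $N\ge3$, the available results need strong damping. When the equation for $v$ is replaced by its elliptic version, $\mu>\frac{N-2}{N}\chi$ is sufficient, both without \cite{TeW} and with haptotaxis \cite{TW14}. For the fully parabolic system with $w\equiv0$, boundedness for large $\mu$ goes back to Winkler \cite{W10}; see \cite{Jiang} for the explicit condition $\mu>N\chi/4$ in convex domains. Cao \cite{Cao} proved that in three dimensions the solutions of \eqref{sys} are bounded if $\chi/\mu$ is small, and this was extended to nonlinear diffusion in \cite{HWML}.

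It is natural to ask how much additional diffusion is needed to dispense with any condition on $\chi/\mu$. For $D(s)\ge\delta s^{m-1}$ this is Question (Q1) of Li and Lankeit \cite{LL}. Tao and Winkler \cite{TW11} obtained global solutions for $m>\frac{26}{21}$ when $N=3$. Boundedness was shown for $m>2-\frac2N$ in \cite{LL,Wang}, and then for
\begin{equation}\label{old}
m>\frac{2N}{N+2}
\end{equation}
by Zheng \cite{Z17}. For $w\equiv0$, condition \eqref{old} is due to Zhang and Li \cite{ZL}. There are refinements that depend on the size of $\mu$ and on a maximal regularity constant \cite{Z20,Has}. To our knowledge, however, \eqref{old} has remained the best condition that covers all $\mu>0$, and it appears in this role in the recent work \cite{Has}. For $N=3$ it leaves open the range $1<m\le\frac65$. We close this gap, and show that no power growth of $D$ is needed at all.

Let $\Om\subset\R^N$, $N\ge3$, be a bounded domain with smooth boundary, not necessarily convex. We assume that
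\begin{equation}\label{D}
D\in C^2([0,\infty)),\qquad D>0\ \text{ on }[0,\infty),\qquad D\ge D_0>0\ \text{ on }[1,\infty),
\end{equation}
and write $\Phi(s):=\int_0^sD$. No upper bound on $D$ is required. The initial data satisfy
\begin{equation}\label{init}
\left\{
\begin{array}{l}
u_0,v_0\in W^{1,\infty}(\Om),\quad u_0,v_0\ge0,\quad u_0\not\equiv0,\\[3pt]
w_0\in C^{2+\alpha}(\bar\Om)\text{ for some }\alpha\in(0,1),\quad \partial_\nu w_0=0,\quad w_0>0\text{ in }\bar\Om\ \text{ or }\ w_0\equiv0.
\end{array}
\right.
\end{equation}
A classical solution on $[0,T_0)$ is a triple of nonnegative functions in $C^0(\bar\Om\times[0,T_0))\cap C^{2,1}(\bar\Om\times(0,T_0))$ that solves \eqref{sys}. Our main result is the following.

\begin{thm}\label{th1}
Let $\chi,\xi,\mu>0$ be arbitrary. There is an exponent $m_*$, depending only on $\Om$ and $\chi/\mu$, with
\begin{equation}\label{mstar}
m_*=1\quad\text{if }N\in\{3,4\},\qquad\qquad 1<m_*<2-\frac4N\quad\text{if }N\ge5,
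\end{equation}
and with the following property. If $D$ satisfies \eqref{D} and
\begin{equation}\label{growth}
\limsup_{s\to\infty}\ s^{-m_*}\int_0^sD=\infty,
\end{equation}
then for all initial data as in \eqref{init} the problem \eqref{sys} has a global classical solution, and
\[
\sup_{t>0}\Big(\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}+\|w(\cdot,t)\|_{L^\infty(\Om)}\Big)<\infty .
\]
Condition \eqref{growth} holds in particular
\begin{itemize}
\item[(i)] if $N\in\{3,4\}$ and $D(s)\to\infty$ as $s\to\infty$;
\item[(ii)] if $N\ge5$ and $D(s)\ge\delta s^{m-1}$ for $s\ge1$, with some $\delta>0$ and $m\ge2-\frac4N$.
\end{itemize}
\end{thm}

Thus the smallness condition of \cite{Cao} can be dropped as soon as $D\equiv1$ is replaced by, say, $D(s)=\ln\ln(s+3)$. The degenerate porous medium case follows by approximation.

\begin{cor}\label{cor}
Let $\chi,\xi,\mu>0$ and $D(s)=ms^{m-1}$, where $m>1$ if $N\in\{3,4\}$ and $m\ge2-\frac4N$ if $N\ge5$. Then for all data as in \eqref{init}, the problem \eqref{sys} has a global weak solution that is bounded in $\Om\times(0,\infty)$.
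\end{cor}

The estimate behind Theorem \ref{th1} also gives new information on the semilinear system of \cite{Cao}, for every value of $\chi/\mu$. We write
\[
B_r(x):=\{y\in\Om:|y-x|<r\},\qquad P_r(x,t):=B_r(x)\times\big((t-r^2)_+,t\big).
\]

\begin{thm}\label{th2}
Let $N\in\{3,4\}$, $D\equiv1$ and $\chi,\xi,\mu>0$, and assume \eqref{init}. There is $C>0$ such that every classical solution of \eqref{sys} on any interval $[0,T_0)$ satisfies
\begin{equation}\label{typeI}
\int_{B_r(x)}\big(u+|\nabla v|^2+|\nabla w|^2\big)(\cdot,t)+\iint_{P_r(x,t)}u^2\le Cr^{N-2}
\end{equation}
for all $x\in\bar\Om$, $t\in(0,T_0)$ and $r\in(0,1]$. Moreover,
$\|\nabla v(\cdot,t)\|_{L^\infty(\Om)}^2\le C\big(1+\sup_{s\le t}\|u(\cdot,s)\|_{L^\infty(\Om)}\big)$ for all $t\in(0,T_0)$.
\end{thm}

\begin{remark}
Estimate \eqref{typeI} is invariant under the scaling $u\mapsto\rho^2u(\rho x,\rho^2t)$, $v\mapsto v(\rho x,\rho^2t)$ of the leading terms in \eqref{sys}. It says that any singularity is of type I in the integral sense used for the Navier--Stokes equations. We do not claim the pointwise rate $u\le C/(T_0-t)$.

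Here the analogy with the parabolic-elliptic system breaks down. For that system in $\R^3$, with $\chi=1$, $w\equiv0$ and $\mu<\frac13$, Liu, Wang and Zhou \cite{LWZ} constructed solutions that are of size $(T-t)^{-1}$ on a ball of radius $r=(T-t)^\kappa$ with $\kappa<\frac12$. Their mass in this ball is of order $r^{3-1/\kappa}\gg r$.
\end{remark}

\begin{remark}
The number $2-\frac4N$ is the threshold for homogeneous singular steady states of the leading terms. Let $1\le m<2-\frac4N$ and $k=\frac2{2-m}$, so that $2k<N$, and let $\mu<\chi\frac{N-2k}{N-k}$. Then
\[
u=c|x|^{-k},\qquad\nabla v=-\frac{c}{N-k}|x|^{-k}x,\qquad c^{2-m}=\frac{(2k-2)(N-2k)}{\chi\frac{N-2k}{N-k}-\mu},
\]
defines an unbounded distributional solution of $\Delta u^m-\chi\nabla\cdot(u\nabla v)-\mu u^2=0=\Delta v+u$. Blow-up for the evolution problem is not studied in this paper.
\end{remark}

Let us describe the idea. Condition \eqref{old} is what one obtains from the global bound for $\iint u^2$. We instead estimate $\iint u^2$ on every cylinder $P_r$, by balancing the mass over a time $r^2$ in a much larger ball of radius $R$. Quadratic death controls all terms except the tactic influx. Since $v$ solves a parabolic equation, $\nabla v$ on the scale $R$ responds only to the average of $u^2$ over the long time $R^2$. The influx can therefore be absorbed, with a small factor, by the same estimate on larger cylinders. This bounds $\|\nabla v\|_{L^\infty}^2$ from above. A level set argument shows, conversely, that $u$ can reach a height $M$ only if $\|\nabla v\|_{L^\infty}^2$ is roughly as large as $\Phi(M)$. Under \eqref{growth} the two estimates are incompatible for large $M$.

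Several ingredients have well-known sources. Scaled integrals over parabolic cylinders are used as in \cite{CKN}, and the gain from a slowly varying weight is a form of Widman's hole filling \cite{Wid}. Haptotaxis is handled through the one-sided bound for $\Delta w$ from \cite{TW14,Tao}. The level set argument is De Giorgi's. In chemotaxis, exponential test functions have been used in \cite{W17} and exponentially localized energies in \cite{Has}.

\section{Preliminaries}

We use the following local existence result from \cite[Lemma 2.1]{TW11}; see also \cite[Section 2]{LL}. The same fixed point argument covers the simpler case $w_0\equiv0$, cf.\ \cite{ZL}.

\begin{lem}\label{loc}
Assume \eqref{D} and \eqref{init}, and let $D(s)\ge\delta s^{m-1}$ for all $s>0$ with some $\delta>0$ and $m>1$. Then \eqref{sys} has a classical solution on an interval $[0,T_{\max})$ such that either $T_{\max}=\infty$ or
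\[
\limsup_{t\nearrow T_{\max}}\Big(\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}+\|w(\cdot,t)\|_{W^{1,\infty}(\Om)}\Big)=\infty.
\]
\end{lem}

From now on we assume only \eqref{D} and \eqref{init}, and $(u,v,w)$ is any classical solution on some interval $[0,T_0)$. We use two kinds of constants, both of which may change from line to line.
\begin{itemize}
\item $C_\Om$ depends only on $\Om$.
\item $C$ and $c$ may also depend on $\chi,\xi,\mu,D_0$ and the initial data. They do not depend on $D$ in any other way, nor on times, centers or radii.
\end{itemize}

The next lemma is known \cite{TW14,Tao}; we recall the short proof.

\begin{lem}\label{lemw}
In $\Om\times(0,T_0)$ we have $0\le w\le\|w_0\|_{L^\infty(\Om)}$ and $-\Delta w\le C(1+v)$.
\end{lem}
\begin{proof}
We may assume $w_0>0$. With $V:=\int_0^tv$ we have $w=w_0e^{-V}$, and the second equation gives $\Delta V=v-v_0+V-\int_0^tu\le v+V$. Hence
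\[
\Delta w=e^{-V}\big(\Delta w_0-2\nabla w_0\cdot\nabla V+w_0|\nabla V|^2-w_0\Delta V\big)
\ge-|\Delta w_0|-\frac{|\nabla w_0|^2}{w_0}-w_0\big(v+Ve^{-V}\big).\qedhere
\]
\end{proof}

\begin{lem}\label{mass}
For all $t\in(0,T_0)$ we have $\io u(\cdot,t)+\int_{(t-1)_+}^t\io u^2\le C$.
\end{lem}
\begin{proof}
This follows from $\frac d{dt}\io u\le\mu\io u-\mu\io u^2$ and $(\io u)^2\le|\Om|\io u^2$.
\end{proof}

Let $p(\tau,x,y)$ be the Neumann heat kernel of $\Om$. For $0<\tau\le1$ it obeys the Gaussian bounds
\[
C_\Om^{-1}\tau^{-\frac N2}e^{-C_\Om|x-y|^2/\tau}\le p,\qquad
p+\sqrt\tau\,|\nabla_xp|\le C_\Om\tau^{-\frac N2}e^{-|x-y|^2/(C_\Om\tau)};
\]
see \cite{CK} for the lower and \cite{EI} for the upper bounds. By the semigroup property, $C_\Om^{-1}\le p\le C_\Om$ and $|\nabla_xp|\le C_\Om$ for $\tau\ge1$. Thus for all $\tau>0$,
\begin{gather}
e^{-\tau/2}p\le\frac{C_\Om}{(|x-y|+\sqrt\tau)^{N}},\qquad
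e^{-\tau/2}\big(p+|\nabla_xp|\big)\le\frac{C_\Om}{(|x-y|+\sqrt\tau)^{N+1}},\label{up}\\
p\ge C_\Om^{-1}\tau^{-N/2}\quad\text{if }|x-y|^2\le\tau.\label{low}
\end{gather}
Writing $\nabla e^{t\Delta}v_0(x)=\io\nabla_xp(t,x,y)(v_0(y)-v_0(x))\,dy$, we also see that $\|e^{t\Delta}v_0\|_{W^{1,\infty}(\Om)}\le C$ for all $t>0$.

All our weights will be functions of a regularized distance that is compatible with the boundary condition.

\begin{lem}\label{dist}
For each $x_0\in\bar\Om$ and $r\in(0,1]$ there is $\varrho=\varrho_{x_0,r}\in C^2(\bar\Om)$ with $\partial_\nu\varrho=0$ on $\partial\Om$ such that
\[
C_\Om^{-1}\le\frac{\varrho}{|x-x_0|+r}\le C_\Om,\qquad|\nabla\varrho|\le C_\Om,\qquad|\Delta\varrho|\le\frac{C_\Om}{\varrho},
\]
and $\Delta\varrho^{-\gamma}\le\varrho^{-\gamma}$ for all $\gamma\in(0,1]$.
\end{lem}
\begin{proof}
Let $H(x):=\int_{r^2}^\infty e^{r^2-\tau}p(\tau,x,x_0)\,d\tau$ and $d:=|x-x_0|+r$. Then $H$ is smooth, $\partial_\nu H=0$, and $-\Delta H+H=p(r^2,\cdot,x_0)\ge0$. From \eqref{up} and the boundedness of $d$ we obtain
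\[
H\le C_\Om d^{2-N},\qquad|\nabla H|\le C_\Om d^{1-N},\qquad|\Delta H|\le C_\Om d^{-N}.
\]
Integrating \eqref{low} over $\tau\in(d^2,2d^2)$ gives $H\ge C_\Om^{-1}d^{2-N}$. Hence $\varrho:=H^{-1/(N-2)}$ has the first three properties. Finally, $\varrho^{-\gamma}=H^q$ with $q=\frac\gamma{N-2}\in(0,1]$, and $\Delta H^q\le qH^{q-1}\Delta H\le H^q$.
\end{proof}

\section{Boundedness}

Theorem \ref{th1} will be a consequence of the following quantitative statement.

\begin{lem}\label{key}
There is $m_*$, depending only on $\Om$ and $\chi/\mu$ and satisfying \eqref{mstar}, and there is $M_0\ge4$, depending only on $\Om,\chi,\xi,\mu,D_0$ and the initial data, such that the following holds. For every $\Lambda>0$ there is $C_*$, depending only on these quantities and on $\Lambda$, such that if
\[
\Phi(M_0)\le\Lambda\qquad\text{and}\qquad\Phi(s_*)>C_*s_*^{m_*}\quad\text{for some }s_*\ge M_0,
\]
then $u\le2s_*^2$ in $\Om\times(0,T_0)$.
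\end{lem}

We prove this in several steps. Lemmas \ref{signal} and \ref{morrey} bound $\nabla v$ from above, and Lemmas \ref{energy} and \ref{level} show that $u$ cannot grow unless $\nabla v$ is large.

Let $\gamma\in(0,1]$ be a number to be fixed in Lemma \ref{morrey}, and put
\begin{equation}\label{exp}
a:=\max\Big\{2,\frac N2-\frac\gamma4\Big\},\quad\beta:=N+2-2a,\quad\sigma:=\gamma+2-\beta,\quad m_0:=2-\frac2a,\quad\theta:=\frac N{N+\sigma}.
\end{equation}
Then $2\le a\le N$, $1\le\beta\le N-2$, $\frac\gamma2\le\sigma\le2$ and $\theta<1$. If $N\le4$, then $a=2$, $\beta=N-2$ and $m_0=1$. If $N\ge5$, then $1<m_0<2-\frac4N$. It is important that the constants $C_\Om$ below do not depend on $\gamma$; the constants $C$ may. For $T\in(0,T_0)$ we define the finite number $Q=Q(T)\ge0$ by
\[
Q^2:=\sup\Big\{r^{-\beta}\iint_{P_r(x,t)}u^2\ :\ x\in\bar\Om,\ 0<t\le T,\ 0<r\le1\Big\}.
\]
We first pass from $u$ to the two attractants.

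\begin{lem}\label{signal}
Let $T\in(0,T_0)$ and $M\ge1$ be such that $u\le M$ in $\Om\times(0,T]$. Then for all $t\in(0,T]$, $x_0\in\bar\Om$ and $\rho>0$,
\begin{gather}
\int_{B_\rho(x_0)}\big(\chi^2|\nabla v|^2+\xi^2|\nabla w|^2\big)(\cdot,t)\le\big(C_\Om\chi^2Q^2+C\big)\rho^\beta,\label{drift}\\
\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C(1+Q)^{\frac1a}M^{1-\frac1a},\label{vinf}\\
\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le CM^{\frac N{N+2}}.\label{vcrude}
\end{gather}
\end{lem}
\begin{proof}
Let $\rho\le\frac12$. We split $v=v_1+v_2$, where $v_1$ solves the Neumann problem for $\partial_sv_1=\Delta v_1-v_1+u\mathbf 1_{P_{2\rho}(x_0,t)}$ with zero initial value. Testing with $\partial_sv_1$ gives
\begin{equation}\label{near}
\io\big(v_1^2+|\nabla v_1|^2\big)(\cdot,t)\le\frac12\iint_{P_{2\rho}(x_0,t)}u^2\le C_\Om Q^2\rho^\beta.
\end{equation}
To estimate $v_2$, put $d(y,s):=\max\{|y-x_0|,\sqrt{t-s}\}$. If $x\in B_\rho(x_0)$ and $d(y,s)\ge2\rho$, then $|x-y|+\sqrt{t-s}\ge\frac12d(y,s)$. By Duhamel's formula and \eqref{up}, for such $x$ we have
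\[
\big(|v_2|+|\nabla v_2|\big)(x,t)\le C+C_\Om\iint_{\{d\ge2\rho\}}e^{-\frac{t-s}2}\,d(y,s)^{-N-1}u(y,s)\,dy\,ds,
\]
where $(y,s)$ ranges over $\Om\times(0,t)$. The region $\{d\ge1\}$ contributes at most $C$ by Lemma \ref{mass}. For $r\le1$, the Cauchy--Schwarz inequality gives $\iint_{P_r(x_0,t)}u\le C_\Om Qr^{N+2-a}$, so the shell $\{\frac r2\le d<r\}$ contributes at most $C_\Om Qr^{1-a}$. We sum over $r=2^{-j}>2\rho$, $j\ge0$, and use $a\ge2$ to obtain
\begin{equation}\label{far}
\big(|v_2|+|\nabla v_2|\big)(\cdot,t)\le C_\Om Q\rho^{1-a}+C\qquad\text{in }B_\rho(x_0).
\end{equation}
Since $\rho^N\le\rho^\beta$, \eqref{near} and \eqref{far} yield
\begin{equation}\label{vmor}
\int_{B_\rho(x_0)}\big(v^2+|\nabla v|^2\big)(\cdot,t)\le\big(C_\Om Q^2+C\big)\rho^\beta.
\end{equation}
Covering $\Om$ by finitely many balls of radius $\frac12$ extends this to all $\rho>0$.

Next let $\rho\le1$, and let $\zeta$ be a cut-off function with $\zeta=1$ in $B_\rho(x_0)$, $\zeta=0$ outside $B_{2\rho}(x_0)$ and $|\nabla\zeta|\le1/\rho$. We multiply $-\Delta w\le C(1+v)$ by $w\zeta^2$ and integrate by parts. As $w$ is bounded and $\partial_\nu w=0$, Young's inequality gives
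\[
\xi^2\int_{B_\rho(x_0)}|\nabla w|^2\le C\int_{B_{2\rho}(x_0)}\big(1+v+\rho^{-2}\big)\le\chi^2\int_{B_{2\rho}(x_0)}v^2+C\rho^{N-2}.
\]
Together with \eqref{vmor} and $\beta\le N-2$, this proves \eqref{drift} for $\rho\le1$, and by covering for all $\rho$.

Finally, \eqref{up} gives $(|v_1|+|\nabla v_1|)(x_0,t)\le C_\Om M\rho$. Hence by \eqref{far},
\[
\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C\big(M\rho+(1+Q)\rho^{1-a}\big)\qquad\text{for all }\rho\le\tfrac12.
\]
By Lemma \ref{mass}, $\iint_{P_r}u^2\le C\min\{M^2r^{N+2},1\}\le CM^{\frac{2\beta}{N+2}}r^\beta$ for $r\le1$. So $1+Q\le CM^{\frac\beta{N+2}}\le CM$, and we may take $\rho=c\,((1+Q)/M)^{1/a}$. This gives \eqref{vinf}. Inserting the last bound for $1+Q$ gives \eqref{vcrude}.
\end{proof}

The next lemma closes the loop from $\nabla v$ back to $u$. It is the main step, and it does not use any lower bound for $D$.

\begin{lem}\label{morrey}
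One can fix $\gamma\in(0,1]$, depending only on $\Om$ and $\chi/\mu$, such that the following holds. Let $T$ and $M$ be as in Lemma \ref{signal}, and let $A\ge1$ satisfy
\[
\Phi(s)\le A(1+s^{m_0})\qquad\text{for all }s\in[0,M].
\]
Then for all $x_0\in\bar\Om$, $t\in(0,T]$ and $r\in(0,1]$,
\begin{equation}\label{mor}
\int_{B_r(x_0)}u(\cdot,t)+\iint_{P_r(x_0,t)}u^2\le CA^{a\theta}r^\beta
\end{equation}
and
\begin{equation}\label{grad}
\|\nabla v(\cdot,t)\|_{L^\infty(\Om)}^2\le CA^\theta M^{m_0}.
\end{equation}
\end{lem}
\begin{proof}
Let $L\ge1$. We first consider $r\le1/L$ and put $R:=Lr\le1$.

\emph{Step 1: the weight.} Fix a smooth positive nonincreasing function $f$ on $[0,\infty)$ with $f=1$ on $[0,1]$ and $f(z)=e^{-z}$ for $z\ge2$. With $\varrho=\varrho_{x_0,r}$ from Lemma \ref{dist}, let
\[
\phi:=\varrho^{-\gamma}f(\varrho/R).
\]
Then $\partial_\nu\phi=0$. The derivatives of $f(\varrho/R)$ vanish where $\varrho<R$, and $|f'|+|f''|$ is bounded by a multiple of $f$. Using $\Delta\varrho^{-\gamma}\le\varrho^{-\gamma}$, $R\le1$ and the boundedness of $z^2f(z)$, we find
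\begin{equation}\label{phi}
\Delta\phi\le\frac{C_\Om}{R^2}\,\phi,\qquad
\frac{|\nabla\phi|^2}{\phi}\le C_\Om\big(\gamma^2+\mathbf 1_{\{\varrho\ge R\}}\big)\varrho^{-\gamma-2},\qquad
\io\phi\le C_\Om R^{N-\gamma}.
\end{equation}
Moreover, $\phi\ge C_\Om^{-1}r^{-\gamma}$ in $B_r(x_0)$.

\emph{Step 2: the mass balance.} With $b:=\chi\nabla v+\xi\nabla w$, the first equation in \eqref{sys} gives
\[
\frac d{ds}\io u\phi+\mu\io u^2\phi\le\io\Phi(u)\Delta\phi+\io u\,b\cdot\nabla\phi+\mu\io u\phi .
\]
We multiply by $\zeta(s)^2$, where $\zeta(s):=\big(1-\frac{t-s}{2r^2}\big)_+$, and integrate over $((t-2r^2)_+,t)$. Since $\frac2{2-m_0}=a$ and $A/R^2\ge1$, Young's inequality and \eqref{phi} give
\begin{align*}
\Phi(u)\Delta\phi&\le\frac\mu8u^2\phi+C\Big(\frac A{R^2}\Big)^a\phi, &
u\,b\cdot\nabla\phi&\le\frac\mu8u^2\phi+\frac2\mu|b|^2\frac{|\nabla\phi|^2}\phi,\\
2\zeta\zeta'u&\le\frac\mu8\zeta^2u^2+Cr^{-4}, &
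\mu u&\le\frac\mu8u^2+2\mu .
\end{align*}
The term at the lower endpoint in time is either zero or at most $\io u_0\phi\le C\io\phi$. As $\zeta\ge\frac12$ on $[t-r^2,t]$, we obtain
\begin{equation}\label{bal}
\io u(\cdot,t)\phi+\frac\mu8\iint_{P_r(x_0,t)}u^2\phi
\le CR^{N-\gamma}\Big(\frac1{r^2}+\frac{r^2A^a}{R^{2a}}\Big)+\frac{4r^2}\mu\sup_{0<s\le t}\io|b(\cdot,s)|^2\frac{|\nabla\phi|^2}\phi.
\end{equation}

\emph{Step 3: the influx.} For $\rho>0$, the set $\{2^j\rho\le\varrho<2^{j+1}\rho\}$ lies in a ball around $x_0$ of radius $C_\Om2^j\rho$. Since $\beta-\gamma-2=-\sigma$ and $\frac\gamma2\le\sigma\le2$, \eqref{drift} implies
\[
\int_{\{\varrho\ge\rho\}}|b|^2\varrho^{-\gamma-2}\le\big(C_\Om\chi^2Q^2+C\big)\sum_{j\ge0}(2^j\rho)^{-\sigma}\le\big(C_\Om\chi^2Q^2+C\big)\frac{\rho^{-\sigma}}\gamma .
\]
We use this with $\rho=\min_{\bar\Om}\varrho\ge r/C_\Om$ and with $\rho=R$. By \eqref{phi},
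\[
\io|b|^2\frac{|\nabla\phi|^2}\phi\le\big(C_\Om\chi^2Q^2+C\big)\,r^{-\sigma}\big(\gamma+\gamma^{-1}L^{-\sigma}\big).
\]

\emph{Step 4: absorption.} We insert this into \eqref{bal} and multiply by $r^{\gamma-\beta}=r^{\sigma-2}$. Note that
\[
r^{\gamma-\beta}R^{N-\gamma}r^{-2}=L^{N-\gamma}r^{2a-4}\le L^N,\qquad
r^{\sigma-2}R^{N-\gamma}\,r^2R^{-2a}=L^{-\sigma}.
\]
Thus there is $C_1$, depending only on $\Om$, such that
\begin{equation}\label{abs}
r^{-\beta}\Big(\int_{B_r(x_0)}u(\cdot,t)+\mu\iint_{P_r(x_0,t)}u^2\Big)
\le\frac{C_1\chi^2}\mu\big(\gamma+\gamma^{-1}L^{-\sigma}\big)Q^2+C\big(L^N+A^aL^{-\sigma}\big).
\end{equation}
For $1/L<r\le1$, the left side is at most $CL^\beta\le CL^N$ by Lemma \ref{mass}. So \eqref{abs} holds for all $r\in(0,1]$. We now choose
\[
\gamma:=\min\Big\{1,\frac{\mu^2}{4C_1\chi^2}\Big\},\qquad L:=\gamma^{-2/\sigma}A^{\frac a{N+\sigma}}.
\]
Then $\gamma^{-1}L^{-\sigma}\le\gamma$, and the right side of \eqref{abs} is at most $\frac\mu2Q^2+CA^{a\theta}$. Taking the supremum over $x_0$, $t$ and $r$, and recalling that $Q<\infty$, we get $Q^2\le CA^{a\theta}$. Now \eqref{abs} gives \eqref{mor}, and \eqref{vinf} gives \eqref{grad}.
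\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Here $m_0=1$, $\beta=N-2$ and $\Phi(s)=s$, so Lemma \ref{morrey} applies with $A=1$ for every $T<T_0$. The claims follow from \eqref{mor}, \eqref{drift} and \eqref{grad}.
\end{proof}

We turn to the growth of $u$. Let $M_0>4\max\{1,\|u_0\|_{L^\infty(\Om)}\}$ and $K\ge1$ be constants to be fixed in the next lemma. Suppose that
\begin{equation}\label{M}
M_0\le M<\sup_{\Om\times(0,T_0)}u,
\end{equation}
and let $T$ be the first time at which $\max_{\bar\Om}u(\cdot,T)=M$. Define positive numbers $G,\ell,\lambda$ by
\begin{equation}\label{G}
G^2:=M+\chi^2\sup_{0<t\le T}\|\nabla v(\cdot,t)\|_{L^\infty(\Om)}^2,\qquad
\ell^2:=K\,\frac{\Phi(M)+G^2}{M^2},\qquad\lambda:=\min\{\ell,1\}.
\end{equation}
Then $\lambda^{-2}\le M$. Given $x_0\in\bar\Om$, we now let $\phi:=\exp(-\varrho_{x_0,\ell}/\ell)$ if $\ell\le1$, and $\phi:\equiv1$ if $\ell>1$. In both cases $\partial_\nu\phi=0$, and by Lemma \ref{dist},
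\begin{equation}\label{phi2}
|\nabla\phi|\le\frac{C_\Om}\ell\phi,\qquad|\Delta\phi|\le\frac{C_\Om}{\ell^2}\phi,\qquad
C_\Om^{-1}\mathbf 1_{B_\lambda(x_0)}\le\phi\le C_\Om e^{-|x-x_0|/(C_\Om\lambda)}.
\end{equation}
We call $\psi\in C^0([0,M])$ \emph{admissible} if there is $k\in[\frac M4,M)$ such that $\psi=0$ on $[0,k]$, $\psi\in C^1([k,M])$, and
\begin{equation}\label{adm}
0<\psi\le\Big(1+\frac4{\mu D_0}\Big)G^2\,\psi'\qquad\text{on }(k,M].
\end{equation}
We write $\Psi(s):=\int_0^s\psi$, and we set $\psi':=0$ on $[0,k]$.

\begin{lem}\label{energy}
One can choose $K$ and $M_0$, depending only on $\Om,\chi,\xi,\mu,D_0$ and the initial data, such that for all $M$ as in \eqref{M}, all $x_0\in\bar\Om$ and all admissible $\psi$,
\begin{equation}\label{en}
\frac d{dt}\io\Psi(u)\phi+\frac12\io D(u)\psi'(u)|\nabla u|^2\phi+\frac\mu2\io u^2\psi(u)\phi\le G^2\io\frac{u^2\psi'(u)}{D(u)}\phi\qquad\text{on }(0,T).
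\end{equation}
\end{lem}
\begin{proof}
We omit the argument $u$ and abbreviate $I:=\io D\psi'|\nabla u|^2\phi$ and $J:=\io\psi\phi$. In this proof $C$ does not depend on $K$ or $M_0$. Let
\[
\Theta(s):=\int_0^sD\psi,\qquad\Gamma(s):=s\psi(s)-\Psi(s).
\]
As $\psi$ is nondecreasing, we have $0\le\Theta\le\Phi(M)\psi$ and $0\le\Psi,\Gamma\le M\psi$ on $[0,M]$. Also $\Gamma'(s)=s\psi'(s)$. Testing the first equation in \eqref{sys} with $\psi(u)\phi$ gives
\[
\frac d{dt}\io\Psi\phi+I+\mu\io u^2\psi\phi\le\io\Theta\Delta\phi+\chi\io u\nabla v\cdot\nabla(\psi\phi)+\xi\io u\nabla w\cdot\nabla(\psi\phi)+\mu MJ.
\]
By \eqref{phi2}, the first term on the right is at most $C\Phi(M)\ell^{-2}J$. By Young's inequality, the second is at most
\[
\frac14I+G^2\io\frac{u^2\psi'}D\phi+C\frac{MG}\ell J.
\]
In the third we integrate by parts twice, using $\partial_\nu w=\partial_\nu\phi=0$:
\begin{align*}
\io u\nabla w\cdot\nabla(\psi\phi)&=-\io\Gamma\phi\,\Delta w+\io\Psi\,\nabla w\cdot\nabla\phi\\
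&=-\io\Gamma\phi\,\Delta w-\io w\psi\,\nabla u\cdot\nabla\phi-\io w\Psi\Delta\phi .
\end{align*}
Where $\psi>0$ we have $u>\frac M4>1$, so $D\ge D_0$ and $\psi^2/(D\psi')\le CG^2\psi$ by \eqref{adm}. Hence Lemma \ref{lemw}, \eqref{vcrude} and Young's inequality yield
\[
\xi\io u\nabla w\cdot\nabla(\psi\phi)\le CM^{1+\frac N{N+2}}J+\frac14I+C\frac{G^2+M}{\ell^2}J.
\]
By the definition of $\ell$ and because $M\le G^2$, the sum of all multiples of $J$ is at most
\[
C\big(K^{-\frac12}+M^{-\frac2{N+2}}\big)M^2J.
\]
If $K$ and $M_0$ are large enough, this is at most $\frac\mu{32}M^2J\le\frac\mu2\io u^2\psi\phi$, and \eqref{en} follows.
\end{proof}

We apply \eqref{en} twice. An exponential choice of $\psi$ shows that the set $\{u>\frac34M\}$ is locally very thin if $\Phi$ increases strongly between $\frac M4$ and $\frac M2$. A De Giorgi iteration shows that it cannot be too thin.

\begin{lem}\label{level}
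For all $M$ as in \eqref{M}, and with $G$ from \eqref{G},
\begin{equation}\label{incr}
\Phi\Big(\frac M2\Big)-\Phi\Big(\frac M4\Big)\le CG^2\ln\Big(2+\min\Big\{G,\frac{\Phi(M)+G^2}M\Big\}\Big).
\end{equation}
\end{lem}
\begin{proof}
For $k<M$ let
\[
Y(k):=\sup_{x_0\in\bar\Om,\ 0<t\le T}\lambda^{-N}\,\big|\{u(\cdot,t)>k\}\cap B_\lambda(x_0)\big| .
\]
Since $u$ is continuous and attains the value $M$ at time $T$, we have $Y(k)>0$. Note also that $\Psi(u_0)\equiv0$ for every admissible $\psi$.

\emph{Step 1: an upper bound for $Y(\frac34M)$.} Let
\[
\psi_1(s):=\Big(\exp\Big(\frac\mu{4G^2}\big(\Phi(s)-\Phi(\tfrac M4)\big)\Big)-1\Big)_+,\qquad\Psi_1(s):=\int_0^s\psi_1.
\]
On $(\frac M4,M]$ we have $\psi_1'=\frac\mu{4G^2}D\,(\psi_1+1)$, so $\psi_1$ is admissible. The right side of \eqref{en} is at most $\frac\mu4\io u^2\psi_1(u)\phi+\frac\mu4M^2\io\phi$. Since $u^2\psi_1(u)\ge\frac M4\Psi_1(u)$, it follows that
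\[
\frac d{dt}\io\Psi_1(u)\phi+\frac{\mu M}{16}\io\Psi_1(u)\phi\le\frac\mu4M^2\io\phi .
\]
Hence $\io\Psi_1(u)\phi\le4M\io\phi\le CM\lambda^N$ on $[0,T]$. As $\Psi_1(s)\ge\frac M4\psi_1(\frac M2)$ for $s\ge\frac34M$, we conclude that
\begin{equation}\label{Yup}
\psi_1(\tfrac M2)\,Y(\tfrac34M)\le C.
\end{equation}

\emph{Step 2: a lower bound for $Y(\frac34M)$.} Choose a maximal $\frac\lambda2$-separated set $\{x_i\}\subset\bar\Om$. There are Lipschitz functions $\zeta_i$ on $\Om$, vanishing outside $B_\lambda(x_i)$, with $\sum_i\zeta_i^2=1$ and $\sum_i|\nabla\zeta_i|^2\le C_\Om\lambda^{-2}$.

Let $k\in[\frac34M,M)$. The function $\psi(s)=(s-k)_+$ is admissible because $M\le G^2$. Put $g:=(u-k)_+$ and $E(t):=\io g^2\phi$. Summing over the balls $B_\lambda(x_i)$ and using \eqref{phi2}, we get $\int_{\{u>k\}}\phi\le C\lambda^NY(k)$. Since $u^2g\ge\frac34Mg^2\ge\frac34\lambda^{-2}g^2$, \eqref{en} gives
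\begin{equation}\label{E}
E'+c\Big(\io|\nabla g|^2\phi+\lambda^{-2}E\Big)\le CG^2M^2\lambda^NY(k).
\end{equation}
The function $g\sqrt\phi\,\zeta_i$ vanishes outside a set of measure at most $\lambda^NY(k)$. By H\"older's inequality and the embedding $W^{1,2}(\Om)\hookrightarrow L^{\frac{2N}{N-2}}(\Om)$,
\[
E=\sum_i\big\|g\sqrt\phi\,\zeta_i\big\|_{L^2(\Om)}^2\le C\lambda^2Y(k)^{\frac2N}\sum_i\big\|g\sqrt\phi\,\zeta_i\big\|_{W^{1,2}(\Om)}^2
\le C\lambda^2Y(k)^{\frac2N}\Big(\io|\nabla g|^2\phi+\lambda^{-2}E\Big).
\]
We insert this into \eqref{E}. As $E(0)=0$, an ODE comparison shows that $E\le CG^2M^2\lambda^{N+2}Y(k)^{1+\frac2N}$ on $[0,T]$, for every $x_0$. Therefore
\[
Y(k')\le C\frac{M^2}{(k'-k)^2}(G\lambda)^2\,Y(k)^{1+\frac2N}\qquad\text{for }\tfrac34M\le k<k'<M.
\]
With $k_j:=(\frac78-2^{-j-3})M$ and $Z_j:=(G\lambda)^NY(k_j)$, this gives $Z_{j+1}\le C4^jZ_j^{1+\frac2N}$ for $j\ge0$. By induction, $Z_j\le2^{-Nj}Z_0$ for all $j$, provided that $CZ_0^{2/N}\le2^{-N}$. This would imply $Y(\frac78M)=0$, which is false. Hence
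\begin{equation}\label{Ylow}
(G\lambda)^N\,Y(\tfrac34M)=Z_0\ge c.
\end{equation}

From \eqref{Yup} and \eqref{Ylow} we get $\psi_1(\frac M2)\le C(G\lambda)^N$, that is,
\[
\Phi(\tfrac M2)-\Phi(\tfrac M4)\le\frac{4G^2}\mu\ln\big(1+C(G\lambda)^N\big).
\]
Since $G\lambda\le G$ and $G\lambda\le G\ell\le\sqrt K(\Phi(M)+G^2)/M$, this proves \eqref{incr}.
\end{proof}

It remains to play Lemmas \ref{morrey} and \ref{level} against each other. The decisive point is that $\theta<1$.

\begin{proof}[Proof of Lemma \ref{key}]
Let $\gamma$ be as in Lemma \ref{morrey} and $M_0$ as in Lemma \ref{energy}. Fix $\eps>0$, depending only on $N$ and $\gamma$, so small that $\vartheta:=\theta+\eps<1$ and that
\[
m_*:=m_0+\omega,\qquad\omega:=\frac{\eps(m_0-1)}{1-\vartheta},
\]
satisfies \eqref{mstar}. This is possible: if $N\le4$, then $m_0=1$ and $\omega=0$, and if $N\ge5$, then $1<m_0<2-\frac4N$. In the rest of this proof, $C$ may also depend on $\Lambda$.

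Suppose that $\Phi(M_0)\le\Lambda$, $s_*\ge M_0$ and $\sup u>2s_*^2$. We have to show that $\Phi(s_*)\le Cs_*^{m_*}$. Define the nondecreasing function
\[
A(M):=\max\Big\{1,\ \max_{0\le s\le M}\frac{\Phi(s)}{1+s^{m_0}}\Big\}.
\]
Every $M\in[M_0,2s_*^2]$ satisfies \eqref{M}. By \eqref{vcrude} and \eqref{grad}, the corresponding $G$ obeys
\[
G\le CM\qquad\text{and}\qquad G^2\le CA(M)^\theta M^{m_0}.
\]
In particular $(\Phi(M)+G^2)/M\le CA(M)M^{m_0-1}$. Since $\ln(2+z)\le Cz^\eps$ for $z\ge1$, \eqref{incr} yields
\[
\Phi(\tfrac M2)-\Phi(\tfrac M4)\le C\min\big\{M^3,\ A(M)^\vartheta M^{m_0+\eps(m_0-1)}\big\}.
\]
We add these inequalities for those of the numbers $M,\frac M2,\frac M4,\dots$ that are at least $M_0$. The right sides are dominated by geometric series, so
\[
\Phi(\tfrac M2)\le\Lambda+C\min\big\{M^3,\ A(M)^\vartheta M^{m_0+\eps(m_0-1)}\big\}\qquad\text{for all }M\in[M_0,2s_*^2].
\]
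Together with $\Phi\le\Lambda$ on $[0,M_0]$ and the monotonicity of $A$, this implies
\[
A(s)\le Cs^3\qquad\text{and}\qquad A(s)\le CA(2s)^\vartheta s^{\eps(m_0-1)}\qquad\text{for all }s\in[M_0,s_*^2].
\]
By the choice of $\omega$, the function $F(s):=s^{-\omega}A(s)$ therefore satisfies
\[
F(s)\le Cs^3\qquad\text{and}\qquad F(s)\le CF(2s)^\vartheta\qquad\text{for all }s\in[M_0,s_*^2].
\]
Let $j$ be the integer with $2^j\le s_*<2^{j+1}$. We apply the second inequality $j$ times, and then the first one at $2^js_*\le s_*^2$. This gives
\[
F(s_*)\le CF(2^js_*)^{\vartheta^j}\le C\big(C\,2^{6j}\big)^{\vartheta^j}\le C,
\]
because $j\vartheta^j$ is bounded. Thus $\Phi(s_*)\le2A(s_*)s_*^{m_0}\le Cs_*^{m_*}$, and we take this last constant as $C_*$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{th1}]
Take $m_*$, $M_0$ and $C_*$ from Lemma \ref{key}, with $\Lambda:=\Phi(M_0)$. By \eqref{growth} there is $s_*\ge M_0$ with $\Phi(s_*)>C_*s_*^{m_*}$. The function
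\[
\tilde D(s):=D(s)+(s-2s_*^2)_+^3
\]
satisfies \eqref{D} with the same $D_0$, and $\tilde D(s)\ge\delta s^3$ for some $\delta>0$. Lemma \ref{loc} provides a classical solution on $[0,T_{\max})$ of \eqref{sys} with $\tilde D$ in place of $D$. As $\tilde D=D$ on $[0,2s_*^2]$, Lemma \ref{key} applies to this solution and gives $u\le2s_*^2$. In particular, $(u,v,w)$ solves the original problem.

By \eqref{vcrude}, $v$ is bounded in $W^{1,\infty}(\Om)$, uniformly in time. The formula $w=w_0\exp(-\int_0^tv)$ shows that $w$ is bounded and that $\nabla w$ is bounded on bounded time intervals. Hence $T_{\max}=\infty$ by Lemma \ref{loc}. Statements (i) and (ii) follow from \eqref{mstar}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By a weak solution we mean a nonnegative triple with $u\in L^\infty_{loc}(\bar\Om\times[0,\infty))$ and $u^m,v,w\in L^2_{loc}([0,\infty);W^{1,2}(\Om))$ that satisfies the usual integral identities for test functions in $C_c^\infty(\bar\Om\times[0,\infty))$.

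For $\eps\in(0,1)$ let $D_\eps(s):=m(s+\eps)^{m-1}$. Then \eqref{D} holds with $D_0=1$, and the primitive satisfies $s^m\le\Phi_\eps(s)\le(s+1)^m$. Since $m>m_*$, the numbers $\Lambda$ and $s_*$ in the preceding proof can be chosen independently of $\eps$. So the corresponding solutions $(u_\eps,v_\eps,w_\eps)$ are uniformly bounded, and so are $\nabla v_\eps$ and $\nabla w_\eps$ on each interval $(0,T)$.

Testing with $\Phi_\eps(u_\eps)$ shows that $\Phi_\eps(u_\eps)$ is bounded in $L^2((0,T);W^{1,2}(\Om))$. Hence $\partial_tu_\eps$ is bounded in $L^2((0,T);(W^{1,2}(\Om))^*)$. Along a sequence $\eps\to0$ we thus have, for all $T$, that $u_\eps\to u$ weakly-$*$ in $L^\infty$ and strongly in $C^0([0,T];(W^{1,2}(\Om))^*)$. It follows that $\int_0^T\io(u_\eps-u)(\Phi_\eps(u_\eps)-u^m)\to0$. Since $\Phi_\eps(s)\to s^m$ locally uniformly and $(s-s')(s^m-s'^m)\ge|s-s'|^{m+1}$, we conclude that $u_\eps\to u$ in $L^2(\Om\times(0,T))$. Then $v_\eps$ and $w_\eps$ converge in $L^2((0,T);W^{1,2}(\Om))$, and $\nabla\Phi_\eps(u_\eps)\rightharpoonup\nabla u^m$ in $L^2$. We can therefore pass to the limit in each term.
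\end{proof}

\end{document}
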